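\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\step}[1]{\par\medskip\noindent\fbox{\emph{#1}}\ }
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\id}{id}

\newtheorem*{NTEO}{Theorem}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{lemma}[Teo]{Lemma}
\newtheorem{prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Def}[Teo]{Definition}
\theoremstyle{remark}
\newtheorem{example}[Teo]{Example}
\numberwithin{equation}{section}

\title[Stationary convex multi-bubbles]{The multi-bubble problem for stationary varifolds: convex bubbles in higher dimensions}
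\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the critical points of the $k$-bubble problem with convex bubbles in $\R^n$, $n\ge3$, for $k\le 5$, and for $k\le n+2$ if the cluster is simply connected. In $\R^3$ we show that a simply connected critical point with any number of convex bubbles consists of pieces of spheres and planes.
\end{abstract}

\maketitle

\noindent{\sc MSC (2020): 49Q05, 49Q20, 52A20, 52A39, 53A10.}

\section{Introduction}

In the $k$-bubble problem one looks for the cheapest way, in terms of area, to enclose and keep apart $k$ prescribed volumes in $\R^n$. For $k\le n+1$ the minimizer was conjectured in \cite{SM} to be the standard $k$-bubble. This was proved for $k=2$ by Hutchings-Morgan-Ritor\'e-Ros \cite{HMRR} in $\R^3$ and by Reichardt \cite{Re} in $\R^n$, and for $k\le\min\{4,n\}$ by Milman-Neeman \cite{MN}, who also studied $k=5$ in \cite{MN5}. Recent preprints treat $k\le n$, see Wang \cite{W}, and the full range $k\le n+1$, see Xu \cite{X} and \cite{P1,P2}.

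Much less is known about critical points, for which neither competitors nor a second variation inequality are available. The case $k=1$ is Alexandrov's theorem, extended to sets of finite perimeter by Delgadino-Maggi \cite{DM}. For $k\ge2$, the only classification of general critical points we are aware of is due to De Rosa-Tione \cite{DT}. Assuming that the bubbles are convex, they treat $k=2$ in $\R^n$ and $k=3$ in $\R^3$, and they propose the case $k\ge4$ for further study.

Here we keep the convexity assumption and allow every dimension $n\ge3$ and more bubbles. A stationary convex cluster splits into stationary subclusters, each of them connected through its interfaces (Proposition \ref{structure}), so it is enough to consider connected clusters. We call \emph{equilateral Voronoi cluster} a union of balls of the same radius $r$, subdivided according to the nearest center, in which any two cells sharing an interface have centers at distance $r$. The vertices of a regular simplex give the standard $k$-bubble with equal volumes.

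\begin{NTEO}
Let $n\ge3$, let $\E=\{E_1,\dots,E_k\}$ be a connected stationary cluster of convex bubbles in $\R^n$, and let $\Omega$ be the interior of $\bigcup_i\overline{E_i}$. Then $\E$ is an equilateral Voronoi cluster in each of the following cases:
\begin{itemize}
\item $k\le5$;
\item any two bubbles share an interface, in which case $k\le n+1$ and $\E$ is the standard $k$-bubble with equal volumes;
\item $\Omega$ is simply connected and $k\le n+2$;
\item $\Omega$ is simply connected and all the interfaces are parallel to a common line, $k$ being arbitrary.
\end{itemize}
Conversely, every equilateral Voronoi cluster is stationary. Finally, if $n=3$ and $\Omega$ is simply connected, then for every $k$ the curved part of each $\partial E_i$ consists of pieces of spheres, all of the same radius.
\end{NTEO}

The result is sharper than \cite{DT} already for $k=n=3$. The list in \cite{DT} allows chains whose middle bubble is bounded by an unduloid or a nodoid, and these do not occur (Corollary \ref{triple}). Some restriction on $k$ and $n$ is necessary for the Voronoi description: it fails for a simply connected cluster of $n^2+n+1$ bubbles in $\R^n$, and for five bubbles in the plane (Appendix \ref{app}). Outside the cases listed above, we do not know whether the curved sheets must always be spherical.

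The proof runs as follows. To each interface, with unit normal $n_{ij}$, we attach a number $f_{ij}$, its stress, which depends only on the shape of the interface and on the junctions along its boundary. The forces $f_{ij}n_{ij}$ balance at every bubble. We then push the curved boundary of one bubble outwards with speed $1$ and its flat faces with speed $1/2$. Applied to this deformation, the Brunn-Minkowski inequality shows that a bubble without stress is spherical. It also gives an inequality, linear in the stresses, for every bubble whose faces do not enclose a bounded polyhedron. If there are points $a_i$ with $n_{ij}=a_j-a_i$, these inequalities add up to an identity, and this forces the stresses to vanish. Such points exist when $\Omega$ is simply connected. For $k\le5$ we prove that they always exist, by showing that a shortest loop obstructing them could not bend enough to close up.

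Each bubble is a capillary hypersurface in a convex polyhedron. The wedge is handled in \cite{DT} by spherical reflection \cite{MC,Pa} and by the Hopf differential \cite{FM}, which are tools for surfaces in $\R^3$. In higher dimension, Jia-Wang-Xia-Zhang \cite{JWXZ} prove rigidity for smooth capillary hypersurfaces in wedges under a condition on the angles, assuming that the edges are avoided if there are more than two walls. Our Theorem \ref{capillary} uses convexity, but needs no smoothness at the corners and allows linearly dependent walls. Our deformation is a version of the capillary parallel hypersurfaces of \cite{JWXZ}, and mixed volumes of capillary convex bodies in a half-space were studied in \cite{MWWX}. The use of the Brunn-Minkowski theory to characterize balls is classical \cite{Sch}. The stresses play the role of the fluxes of Korevaar-Kusner-Solomon \cite{KKS}, and the points $a_i$ form a reciprocal figure in the sense of Maxwell, as in Moukarzel's description of planar foams \cite{Mo}. For \emph{minimizers} with $k\le n$, a Voronoi structure and the rigidity of clusters with all interfaces present were obtained in \cite{MN}.

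Section \ref{s:not} fixes the notation. Section \ref{s:str} describes the local structure of stationary convex clusters and contains the capillarity theorem. The main theorem is proved in Sections \ref{s:sc}, \ref{s:five} and \ref{s:three}, except for the converse, which is in Appendix \ref{app} together with the examples.

\section{Notation}\label{s:not}

\subsection{Basic notation}
Unless otherwise stated, $n\ge3$. We write $(v,w)$ for the scalar product, $[x,y]$ for a segment, $B_r(x)$ for an open ball and $B$ for the closed unit ball centered at $0$. If $F$ is a convex set, $\ri F$, $\partial F$ and $|F|$ are its interior, boundary and volume relative to its affine hull. The mean curvature is the sum of the principal curvatures, and it is positive on spheres. The letter $C$ denotes constants that may depend on the cluster.

\subsection{Convex bodies}
We refer to \cite{Sch} for the following facts on a compact convex set $K\subset\R^n$ with interior points. The area of $\partial K$ inside a ball of radius $r$ is at most $C(n)r^{n-1}$. The radial projection onto $\partial K$ from an interior point is Lipschitz outside $K$. Given a set of regular points of full measure in $\partial K$, the body $K$ is the intersection of its supporting half-spaces at these points, and its normal cone at any $x\in\partial K$ is generated by limits of normals at such points tending to $x$.

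Let $h_L$ be the support function of a compact convex set $L$, and let $S_K$ be the surface area measure of $K$, which satisfies $\int u\,dS_K(u)=0$. We abbreviate the mixed volume $V(K,\dots,K,L,L')$ as $V_K(L,L')$. It is continuous in all its arguments and extends to a bilinear form on differences of support functions. Moreover,
\begin{equation}\label{steiner}
|K+sL|=|K|+s\int h_L\,dS_K+\binom n2s^2V_K(L,L)+O(s^3).
\end{equation}
There is a non-negative measure $S_{K,L}$ with $nV_K(L,L')=\int h_{L'}\,dS_{K,L}$ for all $L'$. One has $S_{K,K}=S_K$, and $V_K(L,L)=0$ if $L$ is a segment. We also need the sharp stability of the Brunn-Minkowski inequality.

\begin{Teo}[Figalli-Maggi-Pratelli \cite{FMP}]\label{fmp}
Let $K,L\subset\R^n$ be convex bodies with $\rho^n:=|L|/|K|\in[1/2,2]$. Then there is $c\in\R^n$ such that
\[
\left(\frac{|L\,\triangle\,(c+\rho K)|}{|L|}\right)^2\le C(n)\left(\frac{|K+L|^{1/n}}{|K|^{1/n}+|L|^{1/n}}-1\right).
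\]
\end{Teo}

\section{Stationarity and convexity for $k$ bubbles}\label{s:str}

A \emph{convex cluster} is a family $\E=\{E_1,\dots,E_k\}$ of disjoint, non-empty, bounded, open and convex sets. We put $K_i:=\overline{E_i}$ and $M:=\bigcup_i\partial K_i$, and we refer to $K_i$, or simply to $i$, as a bubble. By \cite[Proposition 3.1 and Lemma 3.2]{DT}, the varifold associated with $\E$ is stationary under the flows preserving all the volumes if and only if there are $\lambda_i\in\R$ with
\begin{equation}\label{stat}
\int_M\dv_Mg\,d\Haus^{n-1}=\sum_i\lambda_i\int_{E_i}\dv g\,dx\qquad\forall g\in C^\infty_c(\R^n,\R^n).
\end{equation}
In this case we call $\E$ \emph{stationary}.

As in \cite{DT}, two bubbles \emph{interact}, written $i\sim j$, if $F_{ij}:=K_i\cap K_j$ has dimension $n-1$. The cluster is \emph{connected} if the resulting graph is connected. For $i\sim j$, the \emph{face} $F_{ij}$ lies in a hyperplane $\pi_{ij}=\{(x,n_{ij})=h_{ij}\}$, where the unit vector $n_{ij}$ points from $E_i$ to $E_j$. Thus $n_{ji}=-n_{ij}$ and $h_{ji}=-h_{ij}$. We set
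\[
P_i:=\bigcap_{j\sim i}\{(x,n_{ij})\le h_{ij}\},\qquad
\Sigma_i:=\partial K_i\setminus\bigcup_{j\sim i}F_{ij},\qquad
\Gamma_{ij}:=\partial F_{ij}\setminus\bigcup_{l\sim i,\ l\ne j}F_{il},
\]
and we let $\nu_i$ be the outer unit normal of $K_i$ on $\Sigma_i$.

\begin{Def}\label{voronoi}
$\E$ is an \emph{equilateral Voronoi cluster} if there are $r>0$ and distinct points $c_1,\dots,c_k$ such that
\[
E_i=\{x\in B_r(c_i):|x-c_i|<|x-c_j|\ \ \forall j\ne i\},\qquad\text{and}\qquad |c_i-c_j|=r\ \text{ whenever }i\sim j.
\]
\end{Def}

\subsection{Faces and edges}
Let $I(x):=\{i:x\in K_i\}$ and $K_I:=\bigcap_{i\in I}K_i$. A point of $\ri F_{ij}$ is interior to $K_i\cup K_j$, so it belongs to no third bubble. An \emph{edge} is a set $K_I$ of dimension $n-2$. Let $\Sing$ be the union of the sets $K_I$ of dimension at most $n-3$ and of the relative boundaries of the edges. It is compact, and it can be covered by $Ct^{3-n}$ balls of radius $t$, for $t\le 1$. Hence
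\begin{equation}\label{small}
\Haus^{n-1}\big(\partial K\cap\{\dist(\cdot,\Sing)\le t\}\big)\le Ct^2\qquad\text{for every convex body }K.
\end{equation}
In particular, a cut-off function at distance $t$ from $\Sing$ has gradient of size $O(t)$ in $L^1(M)$. We may therefore ignore $\Sing$ whenever we integrate a bounded vector field by parts on $M$.

\begin{prop}\label{structure}
Let $\E$ be a stationary convex cluster.
\begin{enumerate}[(i)]
\item Every connected component of $\E$ is stationary, and on it $\lambda_i$ is a positive constant. Each $\Sigma_i$ is analytic, with mean curvature $\lambda_i$ and principal curvatures in $[0,\lambda_i]$.
\item $F_{ij}=K_i\cap\pi_{ij}$. Hence $\Sigma_i=\partial K_i\cap\intt P_i$, and distinct faces of $K_i$ have distinct normals.
\item At every point of $\Gamma_{ij}$ the face $F_{ij}$ has a unique outer unit normal $\eta$ in $\pi_{ij}$, and $\nu_i$ extends continuously with
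\begin{equation}\label{young}
\nu_i=\tfrac{\sqrt3}2\,\eta+\tfrac12\,n_{ij}.
\end{equation}
At the same point, $\nu_i-n_{ij}$ is an outer normal of $K_j$.
\item A point of $\partial F_{ij}\setminus\Sing$ lies in $\Gamma_{ij}\cap\Gamma_{ji}$ or in the relative interior of an edge. The bubbles containing an edge $e$ can be ordered cyclically as $i_1\sim i_2\sim\dots\sim i_m\sim i_1$, $m\ge3$, so that near each point of $\ri e$ they are wedges of opening less than $\pi$ filling a neighborhood. Moreover $\sum_sn_{i_si_{s+1}}=0$, and each $K_{i_s}$ meets the affine hull of $e$ exactly in $e$.
\end{enumerate}
\end{prop}

\begin{proof}
We start with some observations from \cite{DT}. Testing \eqref{stat} near $\ri F_{ij}$ gives $\lambda_i=\lambda_j$. The set $\Sigma_i':=\{x\in\partial K_i:I(x)=\{i\}\}$ is locally the graph of a Lipschitz weak solution of the constant mean curvature equation, so it is analytic. Its principal curvatures are non-negative with sum $\lambda_i$, hence bounded. Thus, if we write $\partial K_i$ locally as a Lipschitz graph, any portion of $\Sigma_i'$ lying over a Lipschitz domain is $C^{1,1}$ up to the boundary.

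A point of $M\setminus\Sing$ which is in no $\Sigma_i'$ and in no $\ri F_{ij}$ is of one of the two types considered in Steps 1 and 2.

\step{Step 1: $x\in\partial F_{ij}$ and $I(x)=\{i,j\}$.}
Near $x$, both $\Sigma_i'$ and $\Sigma_j'$ are graphs over the complement of a convex body, so they are $C^{1,1}$ up to $\partial F_{ij}$. Let $\mu_i,\mu_j$ be their outer conormals. By the divergence theorem, \eqref{stat} gives $\mu_i+\mu_j+\eta=0$ at $\Haus^{n-2}$-a.e. point of $\partial F_{ij}$ near $x$. These three unit vectors are normal to $\partial F_{ij}$, and $(\mu_i,n_{ij})\ge0$. Hence $\mu_i=-\frac12\eta+\frac{\sqrt3}2n_{ij}$. Since $\nu_i\perp\mu_i$ and $(\nu_i,\eta)\ge0$, we obtain \eqref{young} almost everywhere, and likewise for $j$. As $\nu_i$ is continuous, $\eta$ has a continuous extension. So $\partial F_{ij}$ is $C^1$ and \eqref{young} holds everywhere near $x$.

\step{Step 2: $K_{I(x)}$ is an edge and $x\in\ri K_{I(x)}$.}
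Let $L$ be the affine hull of $K_{I(x)}$. For distinct $i,j\in I(x)$, the convex set $K_i\cap K_j$ contains a neighborhood of $x$ in $L$. Near $x$ it therefore coincides with $L$, with a half-hyperplane bounded by $L$, or with a hyperplane. It follows that $L$ cuts $\partial K_i$ near $x$ into two sheets, each contained either in a face or in $\Sigma_i'$. We claim that the second option is impossible if $\lambda_i\ne0$.

Otherwise $\lambda_i>0$ and the sheet is $C^{1,1}$ up to $L$. Its normal is constant along $L$, because $K_i$ has the same tangent cone at all points of $L$ near $x$. Let $Z$ be the cylinder over a circle of radius $1/\lambda_i$ which contains $L$ and has this outer normal along $L$. Continuing the sheet across $L$ by $Z$, we get a $C^{1,1}$ graph of constant mean curvature, which is then analytic. Hence the component $D$ of $\Sigma_i'$ containing the sheet is an open subset of $Z$.

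Let $y\notin\Sing$ be a boundary point of $D$ in $Z$. If $y$ is as in Step 1, the normal of $Z$ at $y$ has scalar product $1/2$ with some $n_{ij}$. This confines $y$ to finitely many rulings of $Z$, that is, translates of $L$. If $y$ is as in Step 2, then $Z$ contains an open piece of an edge through $y$, whose affine hull must be a ruling. Thus the boundary of $D$ lies in the union of $\Sing$ and finitely many rulings. Removing these rulings from $Z$ leaves finitely many strips. They are unbounded because $n\ge3$, and they remain connected after removing the closed $\Haus^{n-2}$-null set $\Sing$. So $D$ is unbounded, which is absurd, and the claim follows.

If $\lambda_i\neq0$ for some $i\in I(x)$, then $K_i$ is near $x$ a wedge bounded by faces. The bubbles across these faces have the same multiplier, so they are wedges too. Going around $L$, we find $m$ wedges filling a neighborhood of $x$, and $m\ge3$ since $\dim K_{I(x)}=n-2$. By \eqref{stat} the conormals of the $m$ faces add up to zero. This excludes an opening equal to $\pi$, and after a rotation by $\pi/2$ it gives $\sum_sn_{i_si_{s+1}}=0$.

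\step{Step 3: Conclusion.}
Outside $\Sing$, the bubbles with $\lambda_i=0$ do not touch the others. Hence they satisfy \eqref{stat} on their own, and the choice $g(x)=x$ near $M$ shows that there are none. Now different components of $\E$ touch only in $\Sing$, so each of them is stationary, and $g(x)=x$ gives $\lambda_i>0$. Since $\Sigma_i\setminus\Sigma_i'\subset\Sing$, the mean curvature equation holds weakly on all of $\Sigma_i$. This proves (i).

Near a point of $\Gamma_{ij}$, the hypersurface $\Sigma_i$ is again $C^{1,1}$ up to $\partial F_{ij}$, and almost every point of $\partial F_{ij}$ is as in Step 1. So (iii) follows by continuity. By Steps 1 and 2, at almost every $p\in\partial F_{ij}$ the body $K_i$ has an outer normal
\begin{equation}\label{psi}
\cos\psi\;n_{ij}+\sin\psi\;\eta(p),\qquad 0<\psi<\pi .
\end{equation}
Thus $K_i\cap\pi_{ij}\subset\{y:(y-p,\eta(p))\le0\}$ for almost every $p$, which gives (ii). Finally, given an edge $e$, apply Step 2 at a point of $e\setminus\Sing$. By (ii), $K_{i_s}\cap L=F_{i_si_{s+1}}\cap L=K_{i_{s+1}}\cap L$, so all these sets equal $e$. By convexity, the description by wedges extends to all of $\ri e$.
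\end{proof}

\emph{From now on $\E$ is a connected stationary convex cluster, rescaled so that $\lambda_i=n-1$.}

\subsection{The normal near a corner}
We have no regularity of $\Sigma_i$ at the points where several faces meet. The following lemma replaces it.

\begin{lemma}\label{ext}
For each $i$ there is a unit vector field $\tilde\nu_i$ on $P_i\setminus K_i$ with these properties.
\begin{enumerate}[(a)]
\item $|\tilde\nu_i(z)-\tilde\nu_i(z')|\le C|z-z'|$ whenever $[z,z']\subset P_i\setminus K_i$.
\item $(\tilde\nu_i(z),z-y)>0$ for all $y\in K_i$.
\item Fix $y_{ij}=y_{ji}\in\ri F_{ij}$. If $z\in\pi_{ij}\cap P_i\setminus K_i$ and $q$ is the point of $\partial F_{ij}$ on $[y_{ij},z]$, then $q\in\Gamma_{ij}$ and $|z-q|+|\tilde\nu_i(z)-\nu_i(q)|\le C\dist(z,F_{ij})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the radial projection onto $\partial K_i$ from a point of $E_i$. If $z\in P_i\setminus K_i$, then $p(z)\in\partial K_i\cap\intt P_i=\Sigma_i$, and we set $\tilde\nu_i(z):=\nu_i(p(z))$. Then (a) holds because $p$ is Lipschitz and $\Sigma_i$ has bounded curvature, and (b) holds by convexity. In (c), $y_{ij}$ satisfies strictly all the other inequalities defining $P_i$. Hence so does $q$, and $q\in\Gamma_{ij}$. Applying (a) between $z$ and points of $[z,q]$ tending to $q$, we get $|\tilde\nu_i(z)-\nu_i(q)|\le C|z-q|$. Finally, $|z-q|\le C\dist(z,F_{ij})$, because the radial projection from $y_{ij}$ in $\pi_{ij}$ is Lipschitz and fixes $\partial F_{ij}$.
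\end{proof}

We call $\E$ \emph{equiangular} if at every edge the number $m$ of wedges is at most $6$ and all of them have opening $2\pi/m$. We will often assume that
\begin{equation}\label{D}\tag{D}
k\le n+2,\quad\text{or the vectors $n_{ij}$ do not span $\R^n$.}
\end{equation}

\begin{lemma}\label{equi}
If \eqref{D} holds, then $\E$ is equiangular.
\end{lemma}

\begin{proof}
Let $e$ be an edge with affine hull $L$, and label its bubbles cyclically as $1,\dots,m$. If $m=3$, the claim follows from $\sum_sn_{s,s+1}=0$. Let $m\ge4$ and $e':=L\cap P_1\cap\dots\cap P_m\supset e$.

We first show that $e'\ne e$. If the $n_{ij}$ do not span $\R^n$, then $e'$ contains a line. Otherwise $k\le n+2$. If $e=e'$, then $e$ is a polytope of dimension $n-2$, so it has at least $n-1$ facets. Each facet lies in some $\pi_{sl}$ not containing $L$, hence in some $K_l$ with $l>m$. Since $K_l$ is convex and misses $\ri e$, different facets give different indices $l$. Thus $k\ge m+n-1\ge n+3$, a contradiction.

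As $e'$ is convex, there are points $z\in e'\setminus e$ converging to a point of $e$. They lie in $P_s\setminus K_s$ for all $s\le m$, and along a subsequence $\tilde\nu_s(z)\to u_s$. By Lemma \ref{ext}(c) and \eqref{young},
\[
u_s-u_{s+1}=n_{s,s+1},\qquad (u_s,n_{s,s+1})=(u_s,n_{s,s-1})=\tfrac12 .
\]
The first identity says that the unit vectors $u_s$ are the vertices of a polygon with unit sides, contained in a $2$-plane orthogonal to $L$. This polygon is inscribed in a circle and $u_{s-1}\ne u_{s+1}$, so its angles are all equal. The angle at $u_s$ is the angle between $n_{s,s-1}$ and $n_{s,s+1}$, that is, $\pi$ minus the opening of the wedge $K_s$. Hence all the openings equal $2\pi/m$. The second identity gives $\pi-2\pi/m\le2\pi/3$, so $m\le6$.
\end{proof}

\subsection{Periods}
The \emph{period} of a cycle $i_1\sim\dots\sim i_m\sim i_1$ is the vector $\sum_sn_{i_si_{s+1}}$. We call $\E$ \emph{exact} if all periods vanish. Equivalently, there are points $a_1,\dots,a_k$ with $n_{ij}=a_j-a_i$ whenever $i\sim j$. Equilateral Voronoi clusters are exact.

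\begin{lemma}\label{periods}
A cycle whose bubbles have a common point has zero period. If $\Omega:=\intt\bigcup_iK_i$ is simply connected, then $\E$ is exact.
\end{lemma}

\begin{proof}
Let $N$ be a unit normal of $M$, whose sign will not matter, and let $\mathbf m:=N\otimes N\,\Haus^{n-1}\llcorner M$. We claim that for all indices $\alpha,\beta,\gamma$ and all $\varphi\in C^\infty_c(\R^n)$,
\begin{equation}\label{curl}
\left|\int\partial_\gamma\varphi\,d\mathbf m_{\alpha\beta}-\int\partial_\beta\varphi\,d\mathbf m_{\alpha\gamma}\right|\le C\sum_i\int_{\Sigma_i}|\varphi|\,d\Haus^{n-1}.
\end{equation}
The left-hand side is $|\int_M(Y,D\varphi)|$ for the tangent field $Y=N_\alpha(N_\beta e_\gamma-N_\gamma e_\beta)$. The tangential divergence of $Y$ vanishes on the faces and is bounded on each $\Sigma_i$. At a junction point outside $\Sing$, choose on every sheet $N=R\mu$, where $\mu$ is the conormal and $R$ is a fixed rotation by $\pi/2$ of the plane normal to the junction. Then $N_\beta\mu_\gamma-N_\gamma\mu_\beta$ is the same for all sheets, and the vectors $N$ add up to zero because the conormals do. So the boundary terms cancel in the integration by parts, and \eqref{curl} follows.

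Since $\Haus^{n-1}(\Sigma_i\cap\Omega)=0$, the rows of $\mathbf m$ are curl-free in $\Omega$. If $\Omega$ is simply connected, then $\mathbf m=D\Phi$ in $\Omega$ for some $\Phi\in BV_{\rm loc}(\Omega,\R^n)$. The map $\Phi$ equals a constant $a_i$ on $E_i$, and its jump across $F_{ij}$ is $a_j-a_i=n_{ij}$.

Now fix $x\in M$. By the area bound, the rescalings of $\mathbf m$ at $x$ at scale $r$ converge to a measure $\mathbf m_0$ along some sequence $r\to0$. The right-hand side of \eqref{curl} gains a factor $r$ under rescaling, so $\mathbf m_0=D\Phi$ on all of $\R^n$. For $i\in I(x)$, the map $\Phi$ equals a constant $a_i$ in the interior of the tangent cone of $K_i$ at $x$. Let $i\sim j$ be in $I(x)$. The cone from $x$ over a small ball centered in $\ri F_{ij}$ lies in $K_i\cup K_j$, and in its interior $M$ coincides with $\pi_{ij}$. Hence $a_j-a_i=n_{ij}$, which proves the first assertion.
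\end{proof}

\subsection{A capillarity theorem in polyhedra}
In this subsection $\E$ is equiangular. For $p\in\partial F_{ij}\setminus\Sing$, set $\omega(p):=\frac{\sqrt3}2$ if $p\in\Gamma_{ij}$, and $\omega(p):=\frac12\cot\frac\pi m$ if $p$ lies on an edge with $m$ wedges. Note that $0<\omega\le\frac{\sqrt3}2$. The \emph{stress} of the face $F_{ij}$ is
\[
f_{ij}=f_{ji}:=\frac1{n-1}\int_{\partial F_{ij}}\omega\,d\Haus^{n-2}-|F_{ij}|.
\]
We fix a bubble and drop its index, writing $E,K,P,\Sigma,\nu,F_j,\pi_j,\Gamma_j,n_j,h_j,f_j$.

\begin{Teo}\label{capillary}
Every bubble of an equiangular cluster has the following properties.
\begin{enumerate}[(a)]
\item $\sum_jf_jn_j=0$.
\item If $P$ is unbounded, then $\sum_jf_j(h_j-\frac12)\ge0$. If equality holds, the $f_j$ are all non-negative or all non-positive.
\item If all the $f_j$ vanish, there is $c\in E$ such that $\nu(x)=x-c$ on $\Sigma$ and $h_j=(c,n_j)+\frac12$ for all $j$. Moreover $K\supset(c+B)\cap P$, and a point of $K$ at maximal distance from $c$ lies in $c+B$ or is a vertex of $P$.
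\end{enumerate}
In particular, if $K$ has fewer than $n$ faces and their normals are linearly independent, then $K=(c+B)\cap P$.
\end{Teo}

We need two lemmas on the convex bodies
\[
K^t:=(K+tB)\cap P^t,\qquad P^t:=\bigcap_j\{(z,n_j)\le h_j+\tfrac t2\},\qquad t\ge0.
\]
Observe that the set $\{(z,t):z\in K^t\}$ is convex. Put
\[
\sigma:=\sum_jf_j\delta_{n_j},\qquad a:=\Haus^{n-1}(\Sigma)+\frac12\sum_j|F_j|,\qquad b:=a+\frac12\sum_jf_j .
\]

\begin{lemma}\label{expansion}
As $t\to0^+$,
\begin{align}
S_{K^t}&=S_K+(n-1)\,t\,(S_K+\sigma)+o(t)\quad\text{in total variation},\label{area}\\
|K^t|&=|K|+at+\tfrac{n-1}2\,bt^2+o(t^2).\label{volume}
\end{align}
\end{lemma}

\begin{proof}
The boundary of $K^t$ consists of the curved part $\Sigma^t:=\partial(K+tB)\cap\intt P^t$ and of flat parts $F_j^t+\frac t2n_j$, where $F_j\subset F^t_j\subset\pi_j$. Fix $o\in\ri F_j$. On $\pi_j\setminus F_j$ we use the coordinates $o+(1+\tau)(p-o)$, with $p\in\partial F_j$ and $\tau>0$. The area element is
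\[
(1+\tau)^{n-2}(p-o,\eta(p))\,d\tau\,d\Haus^{n-2}(p),\qquad C^{-1}\le(p-o,\eta(p))\le C.
\]
For $p\notin\Sing$, the angle in \eqref{psi} is $\psi=\pi/3$ on $\Gamma_j$ and $\psi=\pi-2\pi/m$ on an edge.

\step{The flat parts.}
Let $p\in\partial F_j\setminus\Sing$ and $y\in F^t_j$. Then $(y-p,\eta(p))\le t\omega(p)$. This follows from $K^t\subset K+tB$ and \eqref{young} if $p\in\Gamma_j$, and from $K^t\subset P^t$ if $p$ is on an edge. In particular $\tau\le Ct$ on $F_j^t\setminus F_j$. Conversely, since $|\frac12n_j+\omega\eta|\le1$, we have $p+t\omega(p)\eta(p)\in F_j^t$ for small $t$, locally uniformly in $p\notin\Sing$. So near such a point, for small $t$, the set $F^t_j$ is the parallel set of $F_j$ at distance $t\omega(p)$. By dominated convergence,
\begin{equation}\label{flat}
|F^t_j|=|F_j|+t\int_{\partial F_j}\omega+o(t)=|F_j|+(n-1)\,t\,(|F_j|+f_j)+o(t).
\end{equation}

\step{The curved part.}
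A point of $\Sigma^t$ has the form $x+tu$, where $u$ is an outer unit normal at $x\in\partial K$ and $(u,n_j)<\frac12$ for every face $F_j\ni x$. This is impossible if $x\in\ri F_j$. It is impossible if $x\in\Gamma_j$, where the normal cone is spanned by $n_j$ and $\nu(x)$. It is also impossible in the relative interior of an edge, where the normal cone is spanned by two face normals forming an angle at most $2\pi/3$. Hence $x\in\Sigma\cup\Sing$, and by \eqref{small} the points with $x\in\Sing$ have total area $O(t^2)$.

The map $x\mapsto x+t\nu(x)$ is injective on $\Sigma$, preserves the normal, and has Jacobian $1+(n-1)t+O(t^2)$. It sends $x$ to $\Sigma^t$ unless $x$ belongs to one of the sets
\[
N_j^t:=\{x\in\Sigma:\ d(x)\le t\,((\nu(x),n_j)-\tfrac12)\},\qquad d(x):=h_j-(x,n_j)>0.
\]
We show that $\Haus^{n-1}(N^t_j)=o(t)$. On $N^t_j$ we have $(\nu,n_j)>\frac12$. So the projection $x\mapsto x':=x+d(x)n_j$ is injective there, has Jacobian at least $\frac12$, and takes values in $\pi_j\setminus F_j$. Since $\psi\ge\pi/3$ in \eqref{psi}, we have $(x'-p,\eta(p))\le d(x)$ for almost every $p\in\partial F_j$. The coordinates $(p,\tau)$ of $x'$ therefore satisfy
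\[
\tau\le Cd(x)\le Ct\,((\nu(x),n_j)-\tfrac12)\le Ct,\qquad |x-p|\le Ct.
\]
Fix $p\notin\Sing$ and let $t\to0$. If $p$ is on an edge, there is eventually no such $x$, because $\Sigma$ misses a neighborhood of $p$. If $p\in\Gamma_j$, then $(\nu(x),n_j)\to\frac12$, so $\tau=o(t)$. Dominated convergence gives $\Haus^{n-1}(N^t_j)=o(t)$.

Thus the contribution of $\Sigma^t$ to $S_{K^t}$ is $1+(n-1)t$ times the contribution of $\Sigma$ to $S_K$, up to $o(t)$. With \eqref{flat}, this proves \eqref{area}. By the coarea formula,
\[
|K^t|-|K|=\int_0^t\Big(\Haus^{n-1}(\Sigma^s)+\frac12\sum_j|F^s_j|\Big)ds,
\]
and \eqref{volume} follows.
\end{proof}

Let $\mathcal X$ be the vector space spanned by the support functions and by one additional symbol $w$, which stands for the velocity of $K^t$ at $t=0$. Define a linear form $\ell$ and a symmetric bilinear form $Q$ on $\mathcal X$ by
\begin{gather*}
\ell(w)=a,\qquad \ell(h_L)=\int h_L\,dS_K,\\
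Q(w,w)=b,\qquad Q(w,h_L)=\int h_L\,d(S_K+\sigma),\qquad Q(h_L,h_{L'})=nV_K(L,L').
\end{gather*}

\begin{lemma}\label{hyper}
The form $\mathcal B:=\ell\otimes\ell-n|K|\,Q$ is positive semidefinite on $\mathcal X$, and $Q(h_K,\cdot)=\ell$.
\end{lemma}

\begin{proof}
Take compact convex sets $L_1,\dots,L_r$ and $(t,s_1,\dots,s_r)\in[0,\infty)^{r+1}$, and let $y:=tw+\sum s_\alpha h_{L_\alpha}$. By Lemma \ref{expansion} and \eqref{steiner} applied to $K^t$,
\[
\mathcal V(t,s):=\Big|K^t+\sum s_\alpha L_\alpha\Big|=|K|+\ell(y)+\tfrac{n-1}2Q(y,y)+o(t^2+|s|^2).
\]
By the Brunn-Minkowski inequality, $\mathcal V^{1/n}$ is concave on the orthant. Its second order term at the origin is a negative multiple of $\mathcal B(y,y)$. This term is a limit of rescalings of a concave function, so it is concave on the orthant. Being a quadratic form, it is then negative semidefinite on all of $\R^{r+1}$. Hence $\mathcal B\ge0$. Finally, $\ell(h_K)=Q(h_K,h_K)=n|K|$. So $\mathcal B(h_K,h_K)=0$ and $h_K$ lies in the kernel of $\mathcal B$, which is the second assertion.
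\end{proof}

\begin{proof}[Proof of Theorem \ref{capillary}]
Statement (a) follows from \eqref{area}, since $\int u\,dS_{K^t}(u)=0$ for all $t$.

\step{Proof of (b).}
Let $z:=w-h_K$. By Lemma \ref{hyper}, $Q(z,h_L)=\int h_L\,d\sigma$ and $Q(z,w)=b-a$. Therefore
\[
Q(z,z)=\sum_jf_j(\tfrac12-h_j).
\]
Since $P$ is unbounded, there is $v\ne0$ with $(v,n_j)\le0$ for all $j$. For $L:=[0,v]$ we have $h_L(n_j)=0$, so that $Q(z,h_L)=0$. Moreover $Q(h_L,h_L)=0$ and $\ell(h_L)>0$. Choose $s\in\R$ such that $y:=z+sh_L$ satisfies $\ell(y)=0$. Then
\[
n|K|\,Q(z,z)=n|K|\,Q(y,y)=-\mathcal B(y,y)\le0 .
\]
If equality holds, $y$ lies in the kernel of $\mathcal B$, and so $Q(y,h_{L'})=0$ for every $L'$. Differences of support functions are dense in the continuous functions on the sphere, hence $\sigma=-sS_{K,L}$. This measure has a sign.

\step{Proof of (c).}
Now $\sigma=0$, so $b=a=Q(h_K,w)=n|K|$, and \eqref{volume} becomes $|K^t|^{1/n}=(1+t)|K|^{1/n}+o(t^2)$. Since $K+K^t\subset2K^{t/2}$,
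\[
|K+K^t|^{1/n}\le|K|^{1/n}+|K^t|^{1/n}+o(t^2).
\]
Theorem \ref{fmp} yields points $c_t$ with $|K^t\triangle(c_t+(1+t)K)|=o(t)$. Comparing barycenters gives $c_t=O(t)$, so $c_t/t$ converges to some vector $-c$ along a sequence $t\to0$.

Near a point of $\Sigma$ or of $\ri F_j$, the boundaries of $K^t$ and $c_t+(1+t)K$ are normal graphs over $\partial K$. The height of the first is $t$ over $\Sigma$ and $t/2$ over $F_j$. The height of the second is $t(x-c,\nu)+o(t)$ over $\Sigma$ and $t(x-c,n_j)+o(t)$ over $F_j$. We conclude that
\[
(x-c,\nu)=1\ \text{ on }\Sigma,\qquad h_j-(c,n_j)=\tfrac12 .
\]
Let $A=D\nu$ be the shape operator of $\Sigma$. Since the mean curvature equals $n-1$, we have $\Delta_\Sigma(x-c,\nu)=n-1-|A|^2(x-c,\nu)$. Thus $|A|^2=n-1=\operatorname{tr}A$, which forces $A=\id$. Then $0=\nabla_\Sigma(x-c,\nu)$ is the tangential part of $x-c$, so $x-c=\nu$.

The body $K$ is the intersection of $P$ with its supporting half-spaces at the points of $\Sigma$. Hence $K\supset(c+B)\cap P$, and $c\in E$. If $x\in K$ and $|x-c|>1$, then $x\notin\overline\Sigma$, so $K$ and $P$ coincide near $x$. If in addition $x$ is at maximal distance from $c$, then it is an extreme point of $K$, hence a vertex of $P$.

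The last assertion of the theorem follows from (a) and (c), since in that case $P$ has no vertices.
\end{proof}

\section{Simply connected clusters: $k\le n+2$}\label{s:sc}

By Lemma \ref{periods}, the next theorem contains the third and the fourth case of the main theorem.

\begin{Teo}\label{exact}
If $\E$ is exact and satisfies \eqref{D}, then it is an equilateral Voronoi cluster.
\end{Teo}

The stresses are defined, by Lemma \ref{equi}. We first show that it suffices to prove that they vanish.

\begin{lemma}\label{nostress}
If $\E$ satisfies \eqref{D} and $f_{ij}=0$ for all $i\sim j$, then it is an equilateral Voronoi cluster.
\end{lemma}

\begin{proof}
Let $c_i\in E_i$ be given by Theorem \ref{capillary}(c). These points are distinct. Let $i\sim j$ and $p\in\partial F_{ij}\setminus\Sing$. We have $(p-c_i,\eta(p))=\omega(p)$: on $\Gamma_{ij}$ this is \eqref{young}, and on an edge it holds because both faces of $K_i$ through $p$ lie in hyperplanes at distance $\frac12$ from $c_i$. The same is true for $c_j$. The vectors $\eta(p)$ span $n_{ij}^\perp$ and $(c_j-c_i,n_{ij})=1$. So $c_j-c_i=n_{ij}$, and $\pi_{ij}$ is the bisector of $[c_i,c_j]$.

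We claim that $R:=\max_i\max_{x\in K_i}|x-c_i|\le1$. Suppose not. Let $x$ realize the maximum, and let $J$ be the set of $j\in I(x)$ with $|x-c_j|=R$. For $j\in J$, the point $x$ is a vertex of $P_j$. Hence it lies on $n$ faces $F_{jl}$ with independent normals, and these indices $l$ are in $J$. Consequently the points $c_j$, $j\in J$, affinely span $\R^n$, and $\partial B_R(x)$ is the only sphere containing them. By \eqref{D}, $J$ has $n+1$ or $n+2$ elements. In the first case the $c_j$ form a regular simplex with unit edges, so $R<1$.

In the second case, each $c_j$ is at distance $1$ from all the others, with at most one exception $c_{j'}$. Take $g\ne0$ with $\sum_Jg_l=0$ and $\sum_Jg_lc_l=0$. As the points lie on a sphere, $\sum_lg_l|c_j-c_l|^2=0$ for all $j\in J$. So $g_j=0$ if $j$ has no exception, and otherwise
\[
g_j=(|c_j-c_{j'}|^2-1)\,g_{j'} .
\]
Exchanging $j$ and $j'$, we see that $g_j\ne0$ implies $|c_j-c_{j'}|^2=2$ and $g_j=g_{j'}$. Since $\sum g_l=0$, there are at least two such pairs, and they are the diagonals of a unit square. Every other point is at distance $1$ from both ends of a diagonal, hence at distance $1/\sqrt2$ from the center of the square. So $R=1/\sqrt2$. This contradiction proves the claim.

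It follows that $E_i=B_1(c_i)\cap\intt P_i$. This set contains the $i$-th cell of Definition \ref{voronoi} with $r=1$. Those cells cover $\bigcup_iB_1(c_i)$ up to a null set, while the $E_i$ are disjoint, open and convex. Hence the two families coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Write $n_{ij}=a_j-a_i$. We show that all the stresses vanish.

\step{Case 1: the vectors $n_{ij}$ do not span $\R^n$.}
Then every $P_i$ is unbounded. Since $f_{ij}$ is symmetric and $h_{ij}$ is antisymmetric, $\sum_i\sum_{j\sim i}f_{ij}h_{ij}=0$. By Theorem \ref{capillary}(a),
\[
\sum_i\sum_{j\sim i}f_{ij}=\sum_i\sum_{j\sim i}f_{ij}(n_{ij},a_j-a_i)=-2\sum_i\Big(a_i,\sum_{j\sim i}f_{ij}n_{ij}\Big)=0 .
\]
Hence equality holds in Theorem \ref{capillary}(b) for every bubble, and no bubble has stresses of both signs. Let $J$ be the set of bubbles having a face with positive stress, and pick $o_i\in E_i$. If $i\in J$ and $f_{ij}\ne0$, then $f_{ij}>0$ and $j\in J$. Using again the antisymmetry of $h_{ij}$ and Theorem \ref{capillary}(a),
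\[
\sum_{i\in J}\sum_{j\sim i}f_{ij}\big(h_{ij}-(o_i,n_{ij})\big)=0 .
\]
Since $h_{ij}>(o_i,n_{ij})$, the set $J$ is empty. Negative stresses are excluded in the same way.

\step{Case 2: the vectors $n_{ij}$ span $\R^n$.}
Now $k\le n+2$ and the $a_i$ affinely span $\R^n$. So the space of $g\in\R^k$ with $\sum g_i=0$ and $\sum g_ia_i=0$ has dimension at most one. Consider the symmetric matrix whose off-diagonal entries are $f_{ij}$ for $i\sim j$ and $0$ otherwise, and whose rows add up to zero. By Theorem \ref{capillary}(a) its rows lie in this space, so it equals $\pm g\otimes g$ for some $g$ in the space. Any two indices in the support of $g$ then have $f_{ij}\ne0$, so $|a_i-a_j|=1$. The vertices of a regular simplex are affinely independent, hence $g=0$.
\end{proof}

\section{Up to the quintuple bubble: $k\le5$}\label{s:five}

\begin{Teo}\label{five}
If $k\le5$, then $\E$ is an equilateral Voronoi cluster. If $k$ is arbitrary and any two bubbles interact, then $k\le n+1$ and $\E$ is the standard $k$-bubble with equal volumes.
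\end{Teo}

Say that a bubble $i$ is \emph{simple at} $x\in K_i$ if the bubbles which contain $x$ and interact with $i$ also interact with each other.

\begin{lemma}\label{angle}
Let $x\in F_{ij}$, and suppose that $i$ is simple at $x$. Let $p\in K_i\setminus\{x\}$ and $p'\in K_j\setminus\{x\}$, and assume that $x$ minimizes $|p-y|+|y-p'|$ among $y\in F_{ij}$. Then the angle $\angle pxp'$ is at least $\pi/2$. It is larger than $\pi/2$ if $x\in\Gamma_{ij}$.
\end{lemma}

\begin{proof}
Let $u,v$ be the unit vectors pointing from $x$ to $p,p'$, and let $\xi$ be the projection of $u+v$ onto $n_{ij}^\perp$. By minimality, $(\xi,y-x)\le0$ for all $y\in F_{ij}$. Set $s:=-(u,n_{ij})\ge0$ and $s':=(v,n_{ij})\ge0$. If $\xi=0$, then $v=-u$ and we are done. Assume $\xi\ne0$.

Call a unit vector $\eta\perp n_{ij}$ \emph{admissible} if $\frac{\sqrt3}2\eta+\frac12n_{ij}$ and $\frac{\sqrt3}2\eta-\frac12n_{ij}$ are outer normals at $x$ of $K_i$ and $K_j$ respectively. For such a vector,
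\begin{equation}\label{adm}
(u,\eta)\le s/\sqrt3,\qquad (v,\eta)\le s'/\sqrt3 .
\end{equation}
Let $J$ be the set of $l\ne j$ with $l\sim i$ and $x\in K_l$. By Lemma \ref{periods} and simplicity, the vectors $n_{il}$, $l\in J\cup\{j\}$, have mutual scalar products $\frac12$, and $n_{jl}=n_{il}-n_{ij}$ for $l\in J$. Thus $n_{il}=\frac{\sqrt3}2\eta_l+\frac12n_{ij}$, where the $\eta_l$, $l\in J$, are admissible and have mutual scalar products $\frac13$. We claim that
\begin{equation}\label{claim}
\xi\text{ is a non-negative combination of admissible vectors with mutual scalar products }\tfrac13 .
\end{equation}

Consider the convex cone
\[
O:=\{\tau\perp n_{ij}:\ (\tau,\xi)>0,\ \ (\tau,\eta_l)\le0\ \ \forall l\in J\}.
\]
If $O=\emptyset$, then \eqref{claim} follows from Farkas' lemma. Otherwise, $x+\tau\in\pi_{ij}\cap P_i\setminus K_i$ for all small $\tau\in O$. By Lemma \ref{ext}(a), $\tilde\nu_i(x+\tau)$ has a limit $\nu_0$ as $\tau\to0$ in $O$. By Lemma \ref{ext}(c) and Proposition \ref{structure}(iii), $\nu_0=\frac{\sqrt3}2\eta_0+\frac12n_{ij}$ with $\eta_0$ admissible. By Lemma \ref{ext}(b), $(\eta_0,\tau)\ge0$ on $O$.

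Let $J'$ be the set of $l\in J$ for which $O$ meets $\eta_l^\perp$. For $l\in J'$, Lemma \ref{ext}(c) applied to $F_{il}$ gives $(\nu_0,n_{il})=\frac12$, that is, $(\eta_0,\eta_l)=\frac13$. The constraints with $l\notin J'$ are never active on $O$, so they can be dropped from its definition. By Farkas' lemma, $\eta_0=\beta\xi-\sum_{J'}\alpha_l\eta_l$ with $\beta,\alpha_l\ge0$. Taking the scalar product with $\eta_0$ shows that $\beta>0$, and \eqref{claim} follows.

Write $\xi/|\xi|$ as in \eqref{claim}. Its coefficients add up to at most $\sqrt3$. So, by \eqref{adm}, the numbers $r:=(u,\xi)/|\xi|$ and $r':=(v,\xi)/|\xi|$ satisfy $r\le s$ and $r'\le s'$. Since $r+r'=|\xi|>0$, this gives $rr'\le ss'$. The components of $u$ and $v$ orthogonal to $\xi$ and $n_{ij}$ are opposite vectors $\pm\zeta$, so
\[
(u,v)=rr'-ss'-|\zeta|^2\le0 .
\]
If $x\in\Gamma_{ij}$, then $J=\emptyset$ and $\xi/|\xi|=\eta_0$, so $rr'\le ss'/3$. In this case $(u,v)=0$ would force $\zeta=0$ and, say, $s=0$. Then $r=-1$, against $r+r'>0$.
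\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
A \emph{polygon inscribed} in a cycle $1\sim2\sim\dots\sim m\sim1$ is a closed polygon with vertices $x_{12}\in F_{12},\dots,x_{m1}\in F_{m1}$. A shortest one exists by compactness. Call its vertex $x_{ij}$ \emph{good} if $i$ or $j$ is simple at $x_{ij}$. This is automatic if $x_{ij}$ lies in at most three bubbles. By Lemma \ref{angle}, a shortest polygon has angle at least $\pi/2$ at every good vertex which differs from the two adjacent vertices.

If $m=3$ and the period is not zero, the three bubbles have no common point by Lemma \ref{periods}. So the three vertices are distinct, and
\begin{equation}\label{onegood}
\text{a shortest triangle inscribed in a cycle with non-zero period has at most one good vertex.}
\end{equation}
If any two bubbles interact, all vertices are good. Then all cycles of length three have zero period, and $\E$ is exact. The points $a_i$ are at mutual distance $1$, so $k\le n+1$, and Theorem \ref{exact} gives the standard $k$-bubble.

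Now let $k\le5$, so that \eqref{D} holds. By Theorem \ref{exact} we may suppose, by contradiction, that $\E$ is not exact. By Lemma \ref{nostress}, some face is \emph{stressed}, that is, has non-zero stress. By Theorem \ref{capillary}(a), no bubble has exactly one stressed face, and if a bubble has exactly two, their normals are opposite. It follows that
\begin{equation}\label{three}
\text{some bubble has at least three stressed faces.}
\end{equation}
Indeed, otherwise each stressed face $F_{ij}$ would be followed by a stressed face $F_{jl}$ with $n_{jl}=n_{ij}$ and $h_{jl}>h_{ij}$, and this cannot go on indefinitely.

Let $m$ be the least length of a cycle with non-zero period. Such a cycle has no chords. If $m=5$, the cycle is the whole graph, against \eqref{three}. Two cases remain.

\step{Case 1: $m=3$.}
Choose a cycle $1,2,3$ with non-zero period and an inscribed triangle so that the perimeter is least among all such choices. By \eqref{onegood}, we may assume that $x_{12}$ and $x_{13}$ are not good. Since $x_{12}\notin K_3$ and neither $1$ nor $2$ is simple at $x_{12}$, we have $k=5$ and $x_{12}\in K_4\cap K_5$. Up to exchanging $4$ and $5$, one of the following holds:
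\begin{enumerate}[(A)]
\item $4$ and $5$ both interact with $1$ and with $2$, and $4\not\sim5$;
\item $4\sim1$, $4\not\sim2$, $5\sim2$ and $5\not\sim1$.
\end{enumerate}
The same applies to $x_{13}$, with $3$ in place of $2$. The alternative, and in (B) the labeling, is determined by which of $4,5$ interact with $1$, so it is the same at both vertices.

In (A), the cycles $1,2,4$ and $1,3,4$ have zero period by Lemma \ref{periods}. So the cycle $4,2,3$ has non-zero period. Our triangle is inscribed in it, and is a shortest one. But $4$ is simple at both $x_{12}$ and $x_{13}$, which contradicts \eqref{onegood}.

In (B), bubble $4$ interacts with $1$ and possibly with $5$, and with no other bubble. If it has two faces, they meet, so their normals are independent. By Theorem \ref{capillary}, $K_4=(c+B)\cap P_4$. Hence $K_4$ coincides with $P_4$ near the midpoint $y$ of the segment $[x_{12},x_{13}]\subset K_1\cap K_4\cap K_5$. If $4\not\sim5$, then $y\in\ri F_{14}$, against $y\in K_5$. If $4\sim5$, then $K_1\cap K_4\cap K_5$ is an edge. It contains $x_{12}\notin K_3$ and $x_{13}\notin K_2$, so its bubbles are exactly $1,4,5$. By Proposition \ref{structure}(iv) we get $1\sim5$, a contradiction.

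\step{Case 2: $m=4$.}
Let the cycle be $1,2,3,4$. Since $1\not\sim3$ and $2\not\sim4$, \eqref{three} gives $k=5$. Cycles of length three have zero period, so $5$ does not interact with all the other bubbles. Say $5\not\sim4$. Then the only faces of $K_4$ are $F_{41}$ and $F_{43}$.

We claim that $n_{41}=-n_{43}$. Otherwise these two faces are not stressed. Then $1$ and $3$ have at most two stressed faces each, so by \eqref{three} bubble $2$ or bubble $5$ has three. In both cases $2\sim5$ and $1$ has a stressed face. The latter forces $n_{12}=-n_{15}$. Then $K_2$ and $K_5$ are separated by a slab, which contradicts $2\sim5$.

By the claim, $K_1\cap K_3=\emptyset$. Moreover, $K_2$ cannot meet both $F_{41}$ and $F_{43}$. If it did, $K_2\cap K_4\subset\partial K_4$ would contain a segment joining the two faces, with interior in $\Sigma_4$. The normal $\nu_4$ is constant along such a segment, and \eqref{young} at its ends would give $(\nu_4,n_{41})=(\nu_4,n_{43})=\frac12$. By symmetry we may assume $K_2\cap F_{43}=\emptyset$.

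Take a shortest inscribed polygon. The vertices $x_{23}$ and $x_{34}$ lie in no third bubble of the cycle. So they are good and differ from their adjacent vertices. The angles there are at least $\pi/2$. At $x_{34}$ the inequality is strict: either $x_{34}\in\partial F_{43}=\Gamma_{43}$, or $x_{34}\in\ri F_{43}$ and the angle is $\pi$. If $x_{41}\in K_2$ or $x_{12}\in K_4$, we can take $x_{41}=x_{12}$ without increasing the perimeter. We then obtain a triangle whose angles add up to more than $\pi$. Otherwise, $x_{41}$ and $x_{12}$ are good and distinct as well, and we obtain a closed quadrilateral whose angles add up to more than $2\pi$. Both are impossible.
\end{proof}

\begin{Cor}\label{triple}
For every $n\ge3$, the stationary convex clusters with $k=3$, connected or not, are exactly:
\begin{itemize}
\item three disjoint balls;
\item a ball and a disjoint standard double bubble with equal volumes;
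\item the equilateral Voronoi clusters with $|c_2-c_1|=|c_3-c_1|=r$ and $\angle c_2c_1c_3\in[2\pi/3,\pi]$;
\item the standard triple bubble with equal volumes.
\end{itemize}
\end{Cor}

\begin{proof}
By Proposition \ref{structure}(i), Theorem \ref{five} and Proposition \ref{converse}, we only need to list the connected equilateral Voronoi clusters with three cells. Let $2\sim1\sim3$ and $\psi:=\angle c_2c_1c_3$. If $\psi<2\pi/3$, the circumradius $r/(2\cos\frac\psi2)$ of the three centers is less than $r$. Then $2\sim3$, so $\psi=\pi/3$. If $\psi\ge2\pi/3$, every $x$ with $|x-c_2|=|x-c_3|\le|x-c_1|$ has $|x-c_2|\ge r$. Then $2\not\sim3$, and there is no further condition.
\end{proof}

\section{Any number of bubbles: $n=3$}\label{s:three}

Here we apply Hopf's argument \cite{Ho} to the whole outer boundary of the cluster, instead of to one bubble at a time as in \cite{FM,DT}.

\begin{Teo}\label{hopf}
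If $n=3$ and $\Omega$ is simply connected, then every connected component of every $\Sigma_i$ lies on a sphere of radius $1$.
\end{Teo}

\begin{proof}
The set $\Sing$ is finite. By Proposition \ref{structure}, $X:=\partial\Omega\setminus\Sing$ is a topological surface, with $\Omega$ on one side and the exterior of the cluster on the other. It is obtained by gluing the sheets $\Sigma_i\setminus\Sing$ in pairs along the finitely many curves forming the sets $\Gamma_{ij}\setminus\Sing$. We call these curves \emph{seams}.

\step{Step 1: The Hopf differential.}
Each $\Sigma_i$ is a smooth surface with boundary near $\Gamma_{ij}$. This follows from its $C^{1,1}$ regularity and \eqref{young} by the hodograph transform, see \cite[Section 4, proof of Claim 3]{DT} and \cite{KNS}. Differentiating \eqref{young} along a seam of planar curvature $\kappa$, we see that the seam is a line of curvature of both adjacent sheets. On both sides, the principal curvatures are $\frac{\sqrt3}2\kappa$ along the seam and $2-\frac{\sqrt3}2\kappa$ across it. So, in Fermi coordinates about the seam, the metric of $X$ is Lipschitz and the second fundamental form is continuous.

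Isothermal coordinates, which are $C^1$ in these charts, make $X$ a possibly disconnected Riemann surface. The Hopf differential $q$, that is, the $(2,0)$-part of the second fundamental form, is continuous on $X$. It is holomorphic off the seams because the mean curvature is constant, hence it is holomorphic on $X$ by Morera's theorem. It is real along the seams, and $\int_X|q|<\infty$ because the curvature and the area are bounded.

\step{Step 2: The ends of $X$.}
Let $x\in\Sing\cap\partial\Omega$, and write each $\partial K_i$ through $x$ as a graph over a small disk centered at the projection of $x$. The faces through $x$ project to convex sets with disjoint interiors having the center on their boundary. Two consecutive ones either share an edge or are separated by a sector of $\Sigma_i$ bounded by two seams. Hence a punctured neighborhood of $x$ in $\partial\Omega$ is a finite union of topological punctured disks. Each of them lies in a single $\Sigma_i$ or is a cycle of sectors.

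Since $\Haus^2(X\cap B_r(x))\le Cr^2$, logarithmic cut-off functions at $x$ have arbitrarily small Dirichlet energy. So each of these ends is also conformally a punctured disk. Filling in the punctures gives a compact Riemann surface $\hat X$, on which the integrable differential $q$ has at most simple poles.

There are in fact no poles. If an end contains no seam, then $x\in\Sigma_i$. It cannot contain exactly one, because the two sides of a seam belong to different bubbles. If it contains exactly two, they are the two branches of some $\partial F_{ij}$ at $x$, and $x\in\Gamma_{ij}\cap\Gamma_{ji}$. In these cases Step 1 applies across $x$. In all other cases, at least three disjoint curves along which $q$ is real converge to the puncture. At a simple pole we could write $q=dz^2/z$ in a suitable coordinate, and the only such curves would be the two real half-axes.

\step{Step 3: The genus.}
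Suppose that a component of $\hat X$ has positive genus. Then $X$ contains two simple closed curves $\alpha,\beta$ crossing exactly once. Push them slightly into $\Omega$ to get $\alpha^-,\beta^-$, and into the exterior to get $\alpha^+,\beta^+$. The linking numbers of $(\alpha^-,\beta^+)$ and $(\alpha^+,\beta^-)$ differ by the intersection number $\pm1$. But both vanish, because $\alpha^-$ and $\beta^-$ are contractible in $\Omega$. Hence $\hat X$ is a union of spheres, and $q=0$. So every $\Sigma_i$ is totally umbilical, with mean curvature $2$.
\end{proof}

\appendix

\section{Stationarity of Voronoi clusters and two examples}\label{app}

In this appendix $n\ge2$. After rescaling, the next proposition applies to every equilateral Voronoi cluster.

\begin{prop}\label{converse}
Let $\E$ be a convex cluster. Suppose that there are points $c_i$ such that $\nu_i(x)=x-c_i$ almost everywhere on $\Sigma_i$, and $n_{ij}=c_j-c_i$ for $i\sim j$. Then \eqref{stat} holds with $\lambda_i=n-1$.
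\end{prop}

\begin{proof}
Let $U:=\R^n\setminus\bigcup_iK_i$, and define $\Phi:=c_i$ on $E_i$ and $\Phi(x):=x$ on $U$. The jump of $\Phi$ across $M$ is the unit normal. Hence $D\Phi=N\otimes N\,\Haus^{n-1}\llcorner M+\id\,\mathcal L^n\llcorner U$. For $g\in C_c^\infty(\R^n,\R^n)$, the matrix field $(\dv g)\id-Dg^t$ has divergence-free rows. Integrating it against $D\Phi$ gives
\[
\int_M\dv_Mg\,d\Haus^{n-1}+(n-1)\int_U\dv g\,dx=0,
\]
which is \eqref{stat}.
\end{proof}

\begin{example}
Identify $\R^n$ with the hyperplane $\{\sum x_\alpha=0\}\subset\R^{n+1}$, and let $c_i$ be the $n^2+n$ unit vectors $(e_\alpha-e_\beta)/\sqrt2$, $\alpha\ne\beta$. The edges of their convex hull join vectors with the same $\alpha$ or the same $\beta$, so they have length $1$. For small $\theta>0$, set $c_0:=0$ and
\[
E_0:=\{x:(x,c_i)<\theta\ \ \forall i\ge1\},\qquad
E_i:=\{x\in B_1(c_i):(x,c_i)>\theta,\ (x,c_i)>(x,c_j)\ \ \forall j\ne i\}.
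\]
On $\partial E_0$ we have $|x|^2\le C\theta^2<2\theta$, so $\partial E_0$ lies in the union of the balls $B_1(c_i)$, $i\ge1$. By Proposition \ref{converse}, these $n^2+n+1$ bubbles form a stationary cluster. The set $\Omega$ is star-shaped. However, the face $F_{0i}$ lies in a hyperplane at distance $1-\theta\neq\frac12$ from $c_i$, so this is not an equilateral Voronoi cluster. In particular, the conclusion of Theorem \ref{hopf} cannot be upgraded to the Voronoi description.
\end{example}

\begin{example}
In $\R^2$, attach a half-disk of radius $1$ to each side of a square of side $2$. These five bubbles satisfy Proposition \ref{converse}, with $c_i$ the centers of the square and of the disks. They do not form an equilateral Voronoi cluster, so Theorem \ref{five} requires $n\ge3$.
\end{example}

\end{document}
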